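\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Optimal hypoelliptic estimates from a single multiplier]
{Optimal hypoelliptic estimates for a fractional kinetic operator from a single multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textsc{Abstract.} We give a short proof of the optimal hypoelliptic estimates of Lerner, Morimoto and Pravda-Starov for a linear model of the non-cutoff Boltzmann equation. One energy estimate, with an explicit Fourier multiplier, yields the sharp gains in position and in velocity together, in every Sobolev space.

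\section{Introduction}

This note is concerned with the kinetic operator
\begin{equation}\label{P}
P=X+a(t,x,v)(-\tilde{\Delta}_v)^{\sigma},\qquad X=\partial_t+v\cdot\partial_x,\qquad (t,x,v)\in\rr\times\rr^n\times\rr^n.
\end{equation}
Here $0<\sigma<1$. The coefficient $a$ lies in $C_b^\infty(\rr^{2n+1})$, which means that it is smooth and bounded together with all its derivatives, and $a\geq a_0$ for some constant $a_0>0$. We write $D=-i\partial$ and $\jp{\cdot}=(1+|\cdot|^2)^{1/2}$. The diffusion is $(-\tilde{\Delta}_v)^{\sigma}=F(D_v)$, where
$$F(\eta)=|\eta|^{2\sigma}w(\eta)+|\eta|^2\big(1-w(\eta)\big)$$
and $w\in C^\infty(\rr^n;[0,1])$ vanishes for $|\eta|\leq1$ and equals $1$ for $|\eta|\geq2$. All that we use about $F$ is the property\footnote{In \cite{LMP}, $D=(2\pi i)^{-1}\partial$. The choice is immaterial: the norms in Theorem~\ref{main} change into equivalent ones, and $(2\pi)^{2\sigma}F(\eta/2\pi)$ also satisfies \eqref{F}.}
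\begin{equation}\label{F}
F(\eta)-\jp{\eta}^{2\sigma}\in L^\infty(\rr^n).
\end{equation}

The operator $P$ serves as a model for the spatially inhomogeneous Boltzmann equation without angular cutoff. Its hypoellipticity was first studied by Morimoto and Xu \cite{MX1}. Chen, Li and Xu \cite{CLX} then obtained a gain of $\max(\frac{\sigma}{4},\frac{\sigma}{2}-\frac16)$ derivatives. Lerner, Morimoto and Pravda-Starov \cite{LMP} raised the gain to
$$\delta=\frac{2\sigma}{2\sigma+1}$$
and showed by scaling that this value cannot be improved. Our purpose is to give a simpler proof of their main result \cite[Theorem~1]{LMP}. We denote by $\|\cdot\|_s$ the norm of $H^s(\rr^{2n+1})$, and by $C_0^\infty(K)$ the space of smooth functions supported in $K$.

\begin{theorem}[Lerner, Morimoto, Pravda-Starov]\label{main}
For each compact set $K\subset\rr^{2n+1}$ and each $s\in\rr$, there is a constant $C_{K,s}$ such that every $u\in C_0^\infty(K)$ satisfies
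$$\big\|(1+|D_t|^{\frac{2\sigma}{2\sigma+1}}+|D_x|^{\frac{2\sigma}{2\sigma+1}}+|D_v|^{2\sigma})u\big\|_s\leq C_{K,s}\big(\|Pu\|_s+\|u\|_s\big).$$
\end{theorem}

The proof in \cite{LMP} starts from estimates for an ordinary differential operator with parameters. These are carried over to the Wick quantization, then to the Weyl quantization, and finally from $L^2$ to $H^s$. The simplest argument known to us is that of Alexandre \cite{Al}, which is written for $s=0$ and for coefficients that are constant outside a compact set. It combines Bouchut's transfer of regularity inequality \cite{Bo},
\begin{equation}\label{transfer}
\||D_x|^{\delta}u\|_{0}\leq C\,\|Xu\|_{0}^{\delta}\,\||D_v|^{2\sigma}u\|_{0}^{1-\delta},
\end{equation}
with two energy estimates, whose multipliers are $|D_x|^\delta$ and
\begin{equation}\label{alex}
\big(|D_v|^2+|D_x|^{\frac{2}{2\sigma+1}}\big)^{\sigma}.
\end{equation}
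The three bounds are closed by interpolation, and the commutators with the coefficient are estimated separately for $\sigma\leq1/2$ and $\sigma\geq1/2$. Niebel \cite{Ni2} and Auscher \cite{Au} have recently given new proofs of transfer inequalities. These bear on the first ingredient only, since \eqref{transfer} requires separate control of $Xu$ and $|D_v|^{2\sigma}u$.

Our observation is that the multiplier \eqref{alex} suffices by itself once its centre is moved. Let $\zeta=(\tau,\xi,\eta)$ be dual to $(t,x,v)$, and set
\begin{equation}\label{m}
m=\big(\jp{\eta}^2+\jp{\eta+h\xi}^2\big)^{1/2},\qquad h=\eps^{-1}\jp{\xi}^{-\delta},\qquad \eps=\min\Big(\frac12,\frac{a_0}{6}\Big).
\end{equation}
This weight measures the velocity frequency at both ends of a free flight of duration $h$. Since
\begin{equation}\label{square}
m^2=2+2\big|\eta+\tfrac12h\xi\big|^2+\tfrac12|h\xi|^2,
\end{equation}
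the function $m^{2\sigma}$ is essentially the symbol of \eqref{alex}, translated in $\eta$. The commutator of \eqref{alex} with $X$ has a symbol that vanishes at $\eta=0$, and it has to be treated as an error. After the translation, this symbol is positive and of size $m^{4\sigma}$ at $\eta=0$, which is where the diffusion needs help. Pairing the equation with $m(D)^{2\sigma}u$ in $H^s$ then gives the gains in $x$ and $v$ at once. We need no transfer inequality, no pseudodifferential calculus, no distinction of cases and no reduction to $s=0$ or to constant coefficients. The tools are Plancherel's theorem, one integration by parts and Young's convolution inequality.

This energy estimate occupies Section~\ref{key}. In Section~\ref{proof}, the gain in $t$ is read off from the equation, as it is in \cite{LMP}, and this completes the proof of Theorem~\ref{main}. The appendix, which the theorem does not need, shows that the estimate in $x$ and $v$ holds without any support condition. All the proofs apply equally to $\sigma=1$ and to the usual fractional Laplacian $F(\eta)=|\eta|^{2\sigma}$.

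We close the introduction with some further credits. The cross term $\xi\cdot\eta$ contained in $m^2$ is the classical device of hypocoercivity; see H\'erau \cite{He}, Villani \cite{Vi} and, for short-time smoothing with fractional diffusion, H\'erau, Tonon and Tristani \cite{HTT}. Quadratic functionals of this kind with coefficients depending on the spatial frequency appear in \cite{BW,BCZ}, and weights built from $\eta+t\xi$ appear in \cite{MX2}. H\'erau and Pravda-Starov \cite{HP} and Li \cite{Li} obtain the sharp gain in $x$ for related operators from a bounded multiplier, in which $\xi\cdot\eta$ is cut off to a region of phase space; the full gain in $v$ then takes a further argument. Another route proves maximal $L^p$ regularity for coefficients independent of $(x,v)$ and then freezes the coefficients; see \cite{CZ,Ni1}. None of these results is used below. What we add is the weight \eqref{m} and the identity \eqref{identity}, which merge the separate estimates into one.

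\section{The key energy estimate}\label{key}

The substance of Theorem~\ref{main} lies in the following statement.

\begin{proposition}\label{prop}
For each compact set $K\subset\rr^{2n+1}$ and each $s\in\rr$, there is a constant $C$ such that every $u\in C_0^\infty(K)$ satisfies
\begin{equation}\label{keyest}
\|\jp{D_x}^{\delta}u\|_s+\|\jp{D_v}^{2\sigma}u\|_s\leq C\big(\|Pu\|_s+\|u\|_s\big).
\end{equation}
\end{proposition}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\rr^{2n+1})$, $\hat u$ for the unitary Fourier transform in all the variables, and $L=\jp{D_v}$. The constants denoted by $C$ or implied by $\lesssim$ do not depend on $u$ or on the frequency variables.

\subsection{The weight}

\begin{lemma}\label{weight}
The function $m$ defined in \eqref{m} has bounded gradient, and
\begin{gather}
\max\big(\jp{\xi}^{\delta},\jp{\eta}^{2\sigma}\big)\leq m^{2\sigma}\lesssim\jp{\xi}^{\delta}+\jp{\eta}^{2\sigma},\label{size}\\
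\xi\cdot\partial_\eta\log m\geq\eps\big(\jp{\xi}^{\delta}-2\jp{\eta}^{2\sigma}\big).\label{bracket}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{weight}]
The gradient is bounded because the map $\xi\mapsto h\xi=\eps^{-1}\jp{\xi}^{-\delta}\xi$ has bounded differential. Clearly $\jp{\eta}\leq m\lesssim\jp{\eta}+\jp{\xi}^{1-\delta}$. By \eqref{square} and $\eps\leq1/2$, we also have
$$m^2\geq2+2|\xi|^2\jp{\xi}^{-2\delta}\geq\jp{\xi}^{2(1-\delta)}.$$
Since $2\sigma(1-\delta)=\delta$, this proves \eqref{size}. Next,
\begin{equation}\label{identity}
\tfrac12\,h\xi\cdot\partial_\eta(m^2)=h\xi\cdot(2\eta+h\xi)=\jp{\eta+h\xi}^2-\jp{\eta}^2=m^2-2\jp{\eta}^2.
\end{equation}
Divide by $hm^2$. As $\jp{\eta}\leq m$ and $\sigma\leq1$, we get
$$\xi\cdot\partial_\eta\log m=\eps\jp{\xi}^{\delta}\Big(1-2\frac{\jp{\eta}^2}{m^2}\Big)\geq\eps\jp{\xi}^{\delta}\Big(1-2\frac{\jp{\eta}^{2\sigma}}{m^{2\sigma}}\Big),$$
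and \eqref{bracket} follows from $\jp{\xi}^{\delta}\leq m^{2\sigma}$.
\end{proof}

\subsection{A commutator bound}

The coefficient is handled by the classical argument based on Peetre's inequality, which is also the one used in \cite{Al}. The symbols $k$ below are smooth with polynomially bounded derivatives, so $k(D)$ preserves the Schwartz space $\mathscr S(\rr^{2n+1})$.

\begin{lemma}\label{comm}
Let $k=\jp{\zeta}^{\alpha}m^{\beta}\jp{\eta}^{\gamma}$ with $\alpha,\beta,\gamma\in\rr$, and let $b\in C_0^\infty(\rr^{2n+1})$. Then
$$\|[k(D),b]u\|\lesssim\|L^{-1}k(D)u\|,\qquad u\in\mathscr S(\rr^{2n+1}).$$
In particular, multiplication by $b$ is bounded on $H^\alpha$ for every $\alpha\in\rr$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{comm}]
Put $\tilde k=k/\jp{\eta}$. Each of the three functions $\ell=\jp{\zeta},\,m,\,\jp{\eta}$ has bounded gradient and satisfies $\ell\geq\jp{\eta}\geq1$. Hence $|\nabla k|\lesssim\tilde k$, and both $\ell(\zeta)/\ell(\zeta')$ and its inverse are at most $1+C|\zeta-\zeta'|$. For some $N\geq 0$ we therefore have
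\begin{equation}\label{peetre}
\tilde k(\zeta)\lesssim\jp{\zeta-\zeta'}^{N}\tilde k(\zeta'),\qquad |k(\zeta)-k(\zeta')|\lesssim\jp{\zeta-\zeta'}^{N+1}\tilde k(\zeta'),
\end{equation}
where the second bound follows from the first by the mean value theorem. Up to a constant factor, the Fourier transform of $[k(D),b]u$ is
$$\int\hat b(\zeta-\zeta')\big(k(\zeta)-k(\zeta')\big)\hat u(\zeta')\,d\zeta'.$$
By \eqref{peetre}, its modulus is at most a constant times the convolution of $\tilde k|\hat u|$ with the integrable function $\jp{\cdot}^{N+1}|\hat b|$. Young's inequality gives the estimate. The last assertion follows from the case $\beta=\gamma=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}\label{energy}

Fix $\chi\in C_0^\infty(\rr^{2n+1})$ with $\chi\geq0$ and $\chi=1$ on $K$, and put $b=\chi a$, so that $b\geq a_0\chi$. For $u\in C_0^\infty(K)$, define
\begin{equation}\label{f}
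f=Xu+bL^{2\sigma}u.
\end{equation}
Since $\chi Xu=Xu$, we have $f=\chi Pu+b\big(L^{2\sigma}-F(D_v)\big)u$. By \eqref{F} and Lemma~\ref{comm},
\begin{equation}\label{fbound}
\|f\|_s\lesssim\|Pu\|_s+\|u\|_s.
\end{equation}
We set
$$q=\jp{\zeta}^{s}m^{\sigma},\qquad Q=q(D),\qquad g=L^{\sigma}Qu,$$
and take the inner product of \eqref{f} with $Q^2u$.

\medskip
\noindent\emph{The transport term.}
We have $\widehat{Xu}=(i\tau-\xi\cdot\partial_\eta)\hat u$, so an integration by parts gives
$$\re(Xu,Q^2u)=-\frac12\int q^2\,\xi\cdot\partial_\eta|\hat u|^2\,d\zeta=\int(\xi\cdot\partial_\eta\log q)\,q^2|\hat u|^2\,d\zeta.$$
Here $\xi\cdot\partial_\eta\log q=\sigma\,\xi\cdot\partial_\eta\log m+s\jp{\zeta}^{-2}\xi\cdot\eta$. By \eqref{bracket},
\begin{equation}\label{transport}
\re(Xu,Q^2u)\geq\sigma\eps\|\jp{D_x}^{\delta/2}Qu\|^2-2\sigma\eps\|g\|^2-|s|\,\|Qu\|^2.
\end{equation}

\medskip
\noindent\emph{The diffusion term.}
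Since $u=\chi u$, we can write
$$L^{-\sigma}Q\,bL^{2\sigma}u=bg+r_1,\qquad g=\chi g+r_2,$$
with $r_1=[L^{-\sigma}Q,b]L^{2\sigma}u$ and $r_2=[L^{\sigma}Q,\chi]u$. Lemma~\ref{comm} shows that
$$\|r_1\|+\|r_2\|\lesssim\|L^{\sigma-1}Qu\|\leq\|Qu\|.$$
Using $Q^2u=L^{-\sigma}Qg$ and then $b\geq a_0\chi$, we obtain
\begin{equation}\label{diffusion}
\begin{split}
\re(bL^{2\sigma}u,Q^2u)=\re(bg+r_1,g)&\geq a_0\|g\|^2+\re(r_1-a_0r_2,g)\\
&\geq\frac{a_0}{2}\|g\|^2-C\|Qu\|^2.
\end{split}
\end{equation}

\medskip
\noindent\emph{Conclusion.}
Add \eqref{transport} and \eqref{diffusion}. As $a_0/2\geq3\sigma\eps$ and $\|Qu\|^2=(u,Q^2u)$, the result is
$$\sigma\eps\int\big(\jp{\xi}^{\delta}+\jp{\eta}^{2\sigma}\big)\,q^2|\hat u|^2\,d\zeta\leq\re(f+Cu,Q^2u).$$
Recall that $q^2=\jp{\zeta}^{2s}m^{2\sigma}$. We use \eqref{size} on the left and the Cauchy--Schwarz inequality on the right to get
$$\|m(D)^{2\sigma}u\|_s^2\lesssim\|f+Cu\|_s\,\|m(D)^{2\sigma}u\|_s.$$
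Thus $\|m(D)^{2\sigma}u\|_s\lesssim\|Pu\|_s+\|u\|_s$ by \eqref{fbound}, and the lower bound in \eqref{size} gives \eqref{keyest}.\qed

\section{Proof of Theorem~\ref{main}}\label{proof}

In view of Proposition~\ref{prop}, only $\||D_t|^{\delta}u\|_s$ remains to be estimated. Multiply the inequality $\jp{\zeta}\leq|\tau|+\jp{\xi}+\jp{\eta}$ by $\jp{\zeta}^{\delta-1}$. Since $\delta<\min(1,2\sigma)$, this gives
$$|\tau|^{\delta}\leq\jp{\zeta}^{\delta}\leq\jp{\zeta}^{\delta-1}|\tau|+\jp{\xi}^{\delta}+\jp{\eta}^{2\sigma}.$$
It is therefore enough to bound $\|\partial_tu\|_{s+\delta-1}$. By \eqref{f} and the support condition on $u$,
$$\partial_tu=f-bL^{2\sigma}u-\sum_{j=1}^n(\chi v_j)\,\partial_{x_j}u.$$
Multiplication by $b$ or by $\chi v_j$ is bounded on every Sobolev space, and $|\xi|\jp{\zeta}^{\delta-1}\leq\jp{\xi}^{\delta}$. Hence
$$\|\partial_tu\|_{s+\delta-1}\lesssim\|f\|_s+\|L^{2\sigma}u\|_s+\|\jp{D_x}^{\delta}u\|_s\lesssim\|Pu\|_s+\|u\|_s,$$
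by \eqref{fbound} and \eqref{keyest}. Theorem~\ref{main} is proved.\qed

\section{Appendix: removing the support condition}

The key estimate of \cite{LMP}, Proposition~1 there, is \eqref{keyest} with $s=0$ for Schwartz functions supported in a strip $|t|\leq T$. The regularity result \cite[Corollary~1]{LMP} is deduced from it. Our argument also gives this estimate, for all $s$ and with no strip.

\begin{proposition}\label{global}
For each $s\in\rr$, there is a constant $C$ such that \eqref{keyest} holds for every $u\in\mathscr S(\rr^{2n+1})$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{global}]
It suffices to extend Lemma~\ref{comm} to $b\in C_b^\infty(\rr^d)$, where $d=2n+1$, because Section~\ref{energy} then applies with $\chi\equiv1$.

For $\mu\in\zz^d$, let $\Pi_\mu$ be the orthogonal projection onto the frequencies in the cube $\mu+[0,1)^d$, and put $T_{\mu\nu}(b)=\Pi_\mu b\,\Pi_\nu$. For $1\leq j\leq d$, the Leibniz rule gives
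$$(\mu_j-\nu_j)T_{\mu\nu}(b)=T_{\mu\nu}(D_jb)-(D_j-\mu_j)T_{\mu\nu}(b)+T_{\mu\nu}(b)(D_j-\nu_j).$$
In operator norm, this implies $|\mu_j-\nu_j|\,\|T_{\mu\nu}(b)\|\leq\|T_{\mu\nu}(D_jb)\|+2\|T_{\mu\nu}(b)\|$. Starting from $\|T_{\mu\nu}(b)\|\leq\|b\|_{L^\infty}$, an induction on $p\geq0$ shows that
$$\|T_{\mu\nu}(b)\|\leq C_{b,p}\jp{\mu-\nu}^{-p}\qquad\text{for all } b\in C_b^\infty(\rr^d).$$
Now write
$$\Pi_\mu[k(D),b]\Pi_\nu=\big(k(D)-k(\nu)\big)T_{\mu\nu}(b)-T_{\mu\nu}(b)\big(k(D)-k(\nu)\big).$$
By \eqref{peetre}, we have $|k-k(\nu)|\lesssim\jp{\mu-\nu}^{N+1}\tilde k(\nu)$ on the two cubes indexed by $\mu$ and $\nu$, and $\tilde k(\nu)\lesssim\tilde k$ on the second one. Taking $p\geq N+d+2$, we find, uniformly in $\mu$,
$$\|\Pi_\mu[k(D),b]u\|\lesssim\sum_{\nu\in\zz^d}\jp{\mu-\nu}^{-d-1}\|\Pi_\nu\tilde k(D)u\|.$$
Young's inequality on $\zz^d$ and orthogonality give $\|[k(D),b]u\|\lesssim\|\tilde k(D)u\|$, as required.
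\end{proof}

\end{document}
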